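\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lpf}{\operatorname{lpf}}
\newcommand{\cell}[1]{\begin{tabular}{@{}c@{}}#1\end{tabular}}

\begin{document}

\title{A short proof for the Bao--Ji families of optimal frequency hopping sequence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao and Ji obtained six infinite families of frequency hopping sequence (FHS) sets that meet the Peng--Fan bound. We give a short, self-contained proof for all six. Its main tool is the expression of a Hamming correlation as a sum over columns. Together with a count of the roots of one polynomial, this replaces relative difference packings, difference matrices and cyclotomy modulo composite integers. The argument removes a primality condition and a coprimality condition from one family. It also establishes the family of length $3v$ when $5$ exactly divides $v$, a case in which the original construction fails.
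\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a frequency hopping multiple-access system, each user changes carrier according to a periodic sequence, and two users disturb each other whenever they land on the same carrier. The number of such collisions is bounded from below by the Lempel--Greenberger bound \cite{LG} for one frequency hopping sequence (FHS), and by the Peng--Fan bound \cite{PF} for a set of them. Sequences attaining these bounds have come from finite fields and rings \cite{CC,DY,RFZ,ZCTY,ZTPP}, from difference packings \cite{FMM,GMY}, and from extensions of shorter sequences \cite{CGY,CHY,NX1}.

The main result of Bao and Ji \cite{BJ} consists of six existence statements, which we collect in one theorem.

\begin{theorem}\label{main}
For each row of Table~\ref{tab}, there is an optimal FHS set with the listed parameters.
\end{theorem}

\begin{table*}[!t]
\caption{The six families of optimal FHS sets}
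\label{tab}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Row & Length & \cell{Number of\\ sequences} & $H_{\max}$ & \cell{Alphabet\\ size} & Constraints & In \cite{BJ} & Here\\ \hline
1 & $p(p^m-1)$ & $p^{u-1}$ & $p^{m-u+1}$ & $p^u$ & $1<u\le m$ & Thm.~3.1 & Thm.~\ref{row1}\\ \hline
2 & $tv$ & $\lfloor\frac{p_1-1}{t}\rfloor$ & $t$ & $v$ & $1<t<p_1$ & Thm.~4.3 & Thm.~\ref{row2}\\ \hline
3 & $3v$ & $2$ & $4$ & $\frac{3v+1}{4}$ & \cell{$25\nmid v$, all prime factors\\ of $v$ are $\equiv1\pmod 4$} & \cell{Thm.~4.4,\\ Cor.~4.8} & \cell{Thm.~\ref{row3a},\\ Thm.~\ref{row3b}}\\ \hline
4 & $\frac{w(q^m-1)}{d}$ & $d$ & $\frac{q^{m-u}-1}{d}$ & $wq^u$ & \cell{$d\mid q-1$, $\gcd(d,m)=1$,\\ $1\le u<m$, $q^{m-u}<q_1$} & Cor.~4.13 & Cor.~\ref{row4}\\ \hline
5 & $vw$ & $f$ & $e$ & $L$ & $(*)$, $f\ge2$, $v\ge e^2$ & Thm.~4.16 & Thm.~\ref{row5}\\ \hline
6 & $tvw(q-1)$ & $\lfloor\frac at\rfloor$ & $tb$ & $avw+L$ & \cell{$(*)$, $q-1=ab<p_1$,\\ $e\le b$, $t(b+1)\le a$} & Thm.~4.18 & Thm.~\ref{row6}\\ \hline
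\end{tabular}

\medskip
\begin{minipage}{0.93\textwidth}
All parameters are positive integers, $p$ is a prime, and $q$ is a prime power. The least prime factors of $v>1$ and $w>1$ are $p_1$ and $q_1$.

Condition $(*)$: $2\le e'\le e$, $p_1\le q_1$, all prime factors of $v$ are $\equiv1\pmod e$, and all prime factors of $w$ are $\equiv1\pmod{e'}$.

Under $(*)$ we put $f=\frac{p_1-1}{e}$ and $L=\frac{(v-1)w}{e}+\frac{w-1}{e'}+1$.
\end{minipage}
\end{table*}

For rows 2--6, the proof in \cite{BJ} translates FHS sets into balanced nested cyclic difference packings. It then introduces a relative version of these packings, inflates them by difference matrices, and fills their holes. It also uses cyclotomy modulo composite integers, and it imports constructions from \cite{CHY}, \cite{RFZ} and \cite{ZTPP}.

In this paper we work with the sequences themselves, and the only result taken from the FHS literature without proof is the Peng--Fan bound. The chief saving comes from the order of the operations. We adjoin the prime factors of the length one at a time, so that all the cyclotomy needed for rows 5 and 6 reduces to one polynomial over a field. We introduce the factor $t$ last, so that no relative packing ever arises. A single inequality then settles optimality in every row.

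The closest earlier works are the following. The column identity that we use is standard for interleaved sequences \cite{Gong}. Niu and Xing \cite{NX1} apply it with one auxiliary sequence set for all frequencies. Given \cite{ZTPP}, this yields row 4, and we follow them for that row. Rows 3, 5 and 6, which they do not treat, need an auxiliary set that depends on the frequency. The idea of treating one frequency separately is due to Ge, Miao and Yao \cite[Theorem~3.10]{GMY}. For row 1, and for row 3 with $5\nmid v$, we keep the constructions of \cite{BJ} in slightly more general form and shorten their verification.

We obtain slightly more than is proved in \cite{BJ}. In row 6, the factor $t$ need not be prime or coprime to $q-1$. In row 3, the construction of \cite{BJ} does not work when $5\mid v$, and we supply one that does.

Section II fixes the notation and gives the test for optimality. Section III proves row 1, and Section IV proves rows 2--6. Section V contains some closing comments.

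\section{Preliminaries}

An FHS of length $n$ is a map from $\Z_n$ to a finite alphabet, whose elements are called \emph{frequencies}. A \emph{hit} of two such sequences $X,Y$ at shift $\tau\in\Z_n$ is a position $x$ with $X(x)=Y(x+\tau)$. The \emph{Hamming correlation} $H_{X,Y}(\tau)$ is the number of hits. Note that $H_{Y,X}(\tau)=H_{X,Y}(-\tau)$.

In a list $X_0,\ldots,X_{M-1}$, the correlation $H_{X_j,X_k}(\tau)$ is \emph{nontrivial} if $j\ne k$ or $\tau\ne0$. An \emph{$[n,M,\lambda;l]$-family} is a list of $M$ sequences of length $n$, over an alphabet of size $l$, whose nontrivial correlations are all at most $\lambda$. If its members are distinct and $\lambda$ is attained, it is an \emph{$(n,M,\lambda;l)$-FHS set}. We write $\lpf(w)$ for the least prime factor of $w$, with $\lpf(1)=\infty$.

\begin{lemma}[Peng and Fan \cite{PF}]
Every $(n,M,\lambda;l)$-FHS set with $nM>1$ satisfies
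\begin{equation}\label{pf}
\lambda\ge\left\lceil\frac{(nM-l)n}{(nM-1)l}\right\rceil .
\end{equation}
\end{lemma}

We call the set \emph{optimal} if equality holds. In \cite{BJ} it suffices to meet either (\ref{pf}) or a second bound from \cite{PF}, so our sets are optimal in that sense as well. The two bounds are in fact identical \cite{CLLL}.

\begin{corollary}\label{test}
Let $n>l\ge2$. An $[n,M,\lambda;l]$-family is an optimal $(n,M,\lambda;l)$-FHS set if
\begin{equation}\label{crit}
\lambda-\frac nl\le1-\frac1M .
\end{equation}
In particular, this holds if $\lambda l\le n$, or if $M\ge2$ and $2(\lambda l-n)\le l$.
\end{corollary}

\begin{IEEEproof}
The members are distinct, since $\lambda<n/l+1\le n$. Moreover,
\[
\frac{(nM-l)n}{(nM-1)l}>\frac{nM-l}{Ml}=\frac nl-\frac1M\ge\lambda-1 .
\]
So the bound in (\ref{pf}) is at least $\lambda$, while all nontrivial correlations are at most $\lambda$.
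\end{IEEEproof}

For $\lambda\ge2$, inequality (\ref{crit}) already implies $n>l$. From now on we need only upper bounds on correlations.

\section{Algebraic Construction}

\textbf{Construction A.} Let $p$ be a prime and $1<u\le m$. Take a primitive element $\alpha$ of $GF(p^m)$, a surjective $GF(p)$-linear map $\sigma:GF(p^m)\to GF(p^u)$, and a subspace $R$ with $GF(p^u)=GF(p)\oplus R$. For $a\in R$, put
\[
X_a(x)=\sigma(\alpha^x)+x+a,\qquad x\in\Z_{p(p^m-1)},
\]
where the middle term is read modulo $p$. In \cite{BJ}, $\sigma$ is a coordinate projection.

\begin{theorem}\label{row1}
The sequences $X_a$ form an optimal $(p(p^m-1),p^{u-1},p^{m-u+1};p^u)$-FHS set.
\end{theorem}

\begin{IEEEproof}
A hit of $X_a,X_b$ at shift $\tau$ is a solution of
\[
\sigma\bigl((\alpha^\tau-1)\alpha^x\bigr)=a-b-\tau .
\]
If $\alpha^\tau\ne1$, this allows at most $p^{m-u}$ values of $\alpha^x$, each taken $p$ times. If $\alpha^\tau=1$, a hit forces $a-b=\tau\in R\cap GF(p)=\{0\}$. Then $a=b$ and $\tau$ is divisible by both $p$ and $p^m-1$, which is the trivial case. Finally, $\lambda-n/l=1/M\le1/2$, so Corollary~\ref{test} applies.
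\end{IEEEproof}

\section{Combinatorial Constructions}

\subsection{Description of FHS Sets by Columns}

A sequence $Y$ of length $nw$ is specified by its $n$ \emph{columns}
\[
Y^r(y)=Y(r+ny),\qquad 0\le r<n,\quad y\in\Z_w ,
\]
which may be arbitrary sequences of length $w$. Given a shift $\tau$, write $r+\tau=r'+nc_r$ with $0\le r'<n$. Sorting the hits by column gives
\begin{equation}\label{col}
H_{Y_j,Y_k}(\tau)=\sum_{r=0}^{n-1}H_{Y_j^r,Y_k^{r'}}(c_r).
\end{equation}
A nontrivial correlation is of one of two types.
\begin{itemize}
\item[(a)] $j\ne k$ or $n\nmid\tau$. Every term compares two different columns, that is, $(j,r)\ne(k,r')$.
\item[(b)] $j=k$ and $\tau=nc$, with $c\ne0$ in $\Z_w$. Every term is the autocorrelation of a column at shift $c$.
\end{itemize}

The interleaving lemma of Chung, Han and Yang \cite{CHY} follows at once.

\begin{lemma}\label{inter}
If $1\le t\le M$, a $[w,M,\lambda;l]$-family yields a $[tw,\lfloor M/t\rfloor,t\lambda;l]$-family.
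\end{lemma}

\begin{IEEEproof}
Use disjoint groups of $t$ members as the columns of the new sequences. In both types, each of the $t$ terms of (\ref{col}) is at most $\lambda$.
\end{IEEEproof}

Most of our columns will be the sequences $y\mapsto cy$ over $\Z_w$, with $1\le c<\lpf(w)$. We call them \emph{lines}. They are classical one-coincidence sequences; see \cite{SD}.

\begin{lemma}\label{lines}
A line has autocorrelation $0$ at every nonzero shift. Two lines with $c\ne c'$ have correlation $1$ at every shift.
\end{lemma}

\begin{IEEEproof}
A hit is a solution of $(c-c')y=c'\tau$. Here $c'$ is a unit of $\Z_w$, and so is $c-c'$ if $c\ne c'$.
\end{IEEEproof}

\subsection{Direct Constructions of Optimal FHS Sets}

\begin{theorem}\label{row2}
Let $v>1$ and $1<t<p_1=\lpf(v)$. Then there is an optimal $(tv,\lfloor\frac{p_1-1}{t}\rfloor,t;v)$-FHS set.
\end{theorem}

\begin{IEEEproof}
The lines over $\Z_v$ form a $[v,p_1-1,1;v]$-family. Apply Lemma~\ref{inter}. The result has $\lambda l=n$, so it is optimal.
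\end{IEEEproof}

Suppose that all prime factors of $v$ are congruent to $1$ modulo $4$. Then some $i\in\Z_v$ satisfies $i^2=-1$. Put $G=\{\pm1,\pm i\}$. For $g\in G\setminus\{1\}$, the element $g-1$ divides $2$ and is therefore a unit. Hence $\Z_v\setminus\{0\}$ splits into $(v-1)/4$ orbits $yG$ of size $4$.

\begin{theorem}\label{row3a}
Let $v>1$ have all its prime factors congruent to $1$ modulo $4$, and let $5\nmid v$. Then there is an optimal $(3v,2,4;\frac{3v+1}{4})$-FHS set.
\end{theorem}

\begin{IEEEproof}
For $g\in G$, the element $g-2$ is a unit, since it divides $g^4-2^4=-15$. Orbit by orbit, choose $h:\Z_v\setminus\{0\}\to\{\pm1\}\subset\Z_3$ with $h(iy)=-h(y)$. For $j=0,1$, define $Y_j$ on $\Z_3\times\Z_v\cong\Z_{3v}$ by
\[
Y_j(z,y)=
\begin{cases}
\bigl(2^j(z+h(y)),\ 2^jyG\bigr), & y\ne0,\\
\infty, & y=0.
\end{cases}
\]
The alphabet has $3(v-1)/4+1$ elements.

Consider a nontrivial correlation at shift $(s,\delta)$. If $\delta=0$, the only hits are the three with $y=0$, because $yG\ne2yG$ for $y\neq0$. So let $\delta\ne0$. Then there is no hit at $\infty$.

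A hit of $Y_0,Y_1$ requires $2(y+\delta)=gy$ for some $g\in G$. This determines $y$ from $g$, and the first coordinate then determines $z$. Thus there are at most four hits.

A hit of $Y_j$ with itself requires, for some $g\ne1$,
\[
y=y_g:=\delta/(g-1),\qquad s=h(y_g)-h(gy_g).
\]
For $g=-1,i,-i$, the last expression equals $0$, $2h(y_i)$, $2h(y_{-i})$. These values are distinct, because $y_i=iy_{-i}$. So $s$ determines $y$, and there are at most three hits.

Finally, $\lambda l-n=1$, so the set is optimal.
\end{IEEEproof}

\emph{Remark.} For prime $v$, this is essentially the construction of \cite[Theorem~4.4]{BJ}, with $2$ in place of a primitive root $\alpha$. For $v=5$, the multiplier $\alpha$ lies in $G$. The factor $\alpha^{(v-1)/4}-\alpha$ in the proof given there then vanishes, and the two sequences have seven hits at shift $0$. Theorem~\ref{row3b} below covers the multiples of $5$.

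\subsection{Recursive Constructions of Optimal FHS Sets}

\textbf{Construction B.} Start with a list $X_0,\ldots,X_{M-1}$ of sequences of length $n$, called the \emph{pattern}. An \emph{occurrence} of a frequency $\xi$ is a pair $(j,r)$ with $X_j(r)=\xi$. We \emph{fill} $\xi$ by assigning a sequence of length $w$ to each of its occurrences, using disjoint alphabets for different $\xi$. Let $Y_j$ be the sequence of length $nw$ whose column $r$ is the sequence assigned to $(j,r)$.

Since the alphabets are disjoint, the term $r$ of (\ref{col}) vanishes unless $r$ is a hit of $X_j,X_k$ at shift $\tau \bmod n$. A frequency with fewer than $\lpf(w)$ occurrences can be filled with different lines. By Lemma~\ref{lines}, we have the following rule.

\begin{quote}
\emph{A frequency filled with lines adds $w$ to the alphabet size. In (\ref{col}), it contributes $1$ per hit in type (a), and nothing in type (b).}
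\end{quote}

The simplest case is the extension theorem of \cite{BJ,NX1}, which for coprime $n$ and $w$ is in \cite{CGY}.

\begin{theorem}\label{ext}
If each frequency of an $[n,M,\lambda;l]$-family has fewer than $\lpf(w)$ occurrences, then there is an $[nw,M,\lambda;lw]$-family.
\end{theorem}

\begin{IEEEproof}
Fill every frequency with lines. A correlation of type (a) equals the corresponding correlation of the pattern, and one of type (b) is $0$.
\end{IEEEproof}

\emph{Remark.} The same proof gives the general recursion \cite[Theorem~4.7]{BJ}, although we shall not need it. The relative packings of that theorem are patterns of length $mg$ that are blank exactly at the multiples of $m$, where blanks never hit. Their nontrivial correlations are at most $\lambda$, and are $0$ at shifts divisible by $m$. A homogeneous cyclic difference matrix is a list of permutations $\gamma_c$ of $\Z_w$ whose pairwise differences are permutations. The inverses $\gamma_c^{-1}$ satisfy Lemma~\ref{lines}, since their hits correspond to the solutions $s$ of $\gamma_{c'}(s)-\gamma_c(s)=\tau$. Use them in place of lines, and give each blank a blank column. The stated properties pass to length $mgw$, and each frequency becomes $w$ frequencies with the same multiplicity in each sequence.

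\smallskip
Next we apply Theorem~\ref{ext} to the sequences of Zhou, Tang, Peng and Parampalli \cite{ZTPP}.

\begin{corollary}\label{row4}
Let $q$ be a prime power, $1\le u<m$, $d\mid q-1$, $\gcd(d,m)=1$ and $\lpf(w)>q^{m-u}$. Then there is an optimal $(\frac{w(q^m-1)}{d},d,\frac{q^{m-u}-1}{d};wq^u)$-FHS set.
\end{corollary}

\begin{IEEEproof}
Let $\alpha$ be primitive in $GF(q^m)$, and let $\sigma:GF(q^m)\to GF(q)^u$ be a surjective $GF(q)$-linear map with kernel $K$. Take the pattern
\[
X_j(x)=\sigma(\alpha^{j+dx}),\qquad 0\le j<d,\quad x\in\Z_{(q^m-1)/d}.
\]
Each frequency has at most $|K|=q^{m-u}$ occurrences. A nontrivial correlation counts the elements of $K$ in the coset $(\alpha^j-\alpha^{k+d\tau})\langle\alpha^d\rangle$. The scalar $\alpha^{1+q+\cdots+q^{m-1}}\in GF(q)$ preserves $K$. It also permutes the $d$ cosets of $\langle\alpha^d\rangle$ transitively, since its exponent is congruent to $m$ modulo $d$. So each coset contains $(q^{m-u}-1)/d$ elements of $K$.

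Apply Theorem~\ref{ext}. The result has $n/l>\lambda\ge1$, so it is optimal.
\end{IEEEproof}

In the remaining constructions, one frequency is filled differently from the others. We first complete row 3.

\begin{theorem}\label{row3b}
Let $v=5w$, where $w\ge1$, $5\nmid w$, and all prime factors of $w$ are congruent to $1$ modulo $4$. Then there is an optimal $(3v,2,4;\frac{3v+1}{4})$-FHS set.
\end{theorem}

\begin{IEEEproof}
Take the following pattern of length $15$:
\begin{align*}
X_0&=\mathtt{DCCBC\ BABCA\ AABBA},\\
X_1&=\mathtt{CDADD\ CABAA\ CBDBB}.
\end{align*}
Direct comparison gives its nontrivial correlations.
\begin{itemize}
\item $H_{X_0,X_0}(\tau)$ is $3$ if $3\mid\tau$, and $4$ otherwise.
\item $H_{X_0,X_1}(\tau)$ is $0$ if $\tau=5$, and $4$ otherwise.
\item $H_{X_1,X_1}(\tau)$ is always $3$, with at most one hit at $\mathtt D$.
\end{itemize}
Each of $\mathtt A,\mathtt B,\mathtt C$ has at most $9<\lpf(w)$ occurrences, so we fill these with lines. To the $\mathtt D$ of $X_0$, assign $D_0(y)=yG$, where $G=\{\pm1,\pm i\}\subset\Z_w$ as before. To the four $\mathtt D$'s of $X_1$, assign $D_c(y)=\{\pm cy\}$ for $1\le c\le4$. These five sequences share the value $\{0\}$, so the total alphabet size is
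\[
3w+1+\frac{w-1}{4}+\frac{w-1}{2}=\frac{3v+1}{4}.
\]

For distinct $c,c'\ge1$, the equations $cy=\pm c'(y+\tau)$ give $D_c,D_{c'}$ at most two hits. A hit of $D_0,D_c$ needs $y=0$, as one sees from the sizes of the sets. So in type (a), every hit of the pattern contributes at most $1$, except that a hit of $X_1$ with itself at $\mathtt D$ may contribute $2$. In all three cases the sum is at most $4$.

At a nonzero shift $\tau$, the equation $y+\tau=gy$ has no solution for $g=1$, and one solution for each other $g\in G$. Hence $D_0$ has autocorrelation at most $3$, and each other $D_c$ has autocorrelation at most $1$. So in type (b), the sum is at most $3$ for $Y_0$ and at most $4$ for $Y_1$.

Again $\lambda l-n=1$, so the set is optimal.
\end{IEEEproof}

Rows 5 and 6 both come from the next lemma. It combines the recursion of \cite{GMY} with cyclotomic patterns of the kind introduced in \cite{CC,DY}. As in \cite{NX2}, we count hits as roots of a polynomial.

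\begin{lemma}\label{step}
Let $q$ be a prime power and $b\mid q-1$. Let $n=q-1$; if $q$ is prime, $n=q$ is also allowed. Suppose that there is an $[N,M,\lambda;l]$-family with
\[
b\le\lambda,\qquad Mb<\min\{q,\lpf(N)\}.
\]
Then there is an $[nN,M,\lambda;\,l+\frac{(q-1)N}{b}]$-family.
\end{lemma}

\begin{IEEEproof}
Let $\alpha$ be primitive in $GF(q)$. Define $\phi:\Z_n\to GF(q)$ by $\phi(x)=\alpha^x-1$ if $n=q-1$, and by $\phi(x)=x$ if $n=q$. In both cases $\phi$ is injective, $\phi(0)=0$, and
\[
\phi(x+\tau)=\beta\phi(x)+\phi(\tau),
\]
with $\beta=\alpha^\tau$ or $\beta=1$, respectively. Take the pattern
\[
X_j(x)=\alpha^{jb}\phi(x)^b,\qquad 0\le j<M .
\]
Each of its $(q-1)/b$ nonzero frequencies has at most $Mb$ occurrences. Fill these with lines over $\Z_N$. The frequency $0$ occurs exactly at position $0$ of each $X_j$. Fill it with the $M$ members of the given family. The alphabet then has the stated size.

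Suppose that $n\nmid\tau$. Then there is no hit at the frequency $0$. For every hit $x$ of $X_j,X_k$, the element $\phi(x)$ is a root of
\[
\alpha^{jb}Z^b-\alpha^{kb}\bigl(\beta Z+\phi(\tau)\bigr)^b .
\]
This polynomial has degree at most $b$ and a nonzero constant term. So there are at most $b\le\lambda$ hits, and each contributes $1$ to (\ref{col}).

Suppose that $n\mid\tau$. Then only column $0$ contributes to a nontrivial correlation. For $j=k$, this is because lines contribute nothing in type (b). For $j\ne k$, it is because $\alpha^{jb}\ne\alpha^{kb}$, so that $X_j$ and $X_k$ agree only at position $0$. The contribution of column $0$ is a nontrivial correlation of the given family, and so is at most $\lambda$.
\end{IEEEproof}

In the last three statements, $(*)$, $f$ and $L$ are as in Table~\ref{tab}.

\begin{corollary}\label{chain}
Under $(*)$, there is a $[vw,f,e;L]$-family.
\end{corollary}

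\begin{IEEEproof}
Start with $f$ copies of a sequence of length $1$, which form a $[1,f,e;1]$-family. Apply Lemma~\ref{step} with $b=e'$ and with $n=q$ running through the prime factors of $w$, counted with multiplicity. Then do the same with $b=e$ and the prime factors of $v$. Each step is allowed, since $fb\le p_1-1$ is smaller than every prime involved.

Each step adds $(q-1)N$ to the length and $(q-1)N/b$ to the alphabet size. The final alphabet size is therefore $1+\frac{w-1}{e'}+\frac{vw-w}{e}=L$.
\end{IEEEproof}

\begin{theorem}\label{row5}
Assume $(*)$, $f\ge2$ and $v\ge e^2$. Then there is an optimal $(vw,f,e;L)$-FHS set.
\end{theorem}

\begin{IEEEproof}
Take the family of Corollary~\ref{chain}. Since $v\equiv1\pmod e$, we have $v>e^2$, and so $L>ew$. Using $e'\ge2$ and $e<w$, we get
\[
2(eL-vw)\le e(w+1)-2w\le ew<L .
\]
Corollary~\ref{test} applies.
\end{IEEEproof}

\begin{theorem}\label{row6}
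Assume $(*)$. Let $q$ be a prime power with $q-1=ab<p_1$ and $e\le b$. For every integer $t\ge1$ with $t(b+1)\le a$, there is an optimal $(tvw(q-1),\lfloor a/t\rfloor,tb;avw+L)$-FHS set.
\end{theorem}

\begin{IEEEproof}
Put $N=vw$. We have $a\le f$, since $ae\le ab\le p_1-1$. So $a$ members of the family of Corollary~\ref{chain} form an $[N,a,b;L]$-family. Lemma~\ref{step} with $n=q-1$ turns it into an $[abN,a,b;aN+L]$-family. Lemma~\ref{inter} then gives a family with the required parameters.

For that family, $M\ge b+1\ge2$ and $\lambda l-n=tbL$. We have $2L\le N+1$, because $e,e'\ge2$. Since $tb<a<N$, it follows that
\[
2tbL\le(a-1)(N+1)<aN<l .
\]
Corollary~\ref{test} applies.
\end{IEEEproof}

All six rows of Theorem~\ref{main} are now proved.

\section{Concluding Remarks}

We have derived the six families of \cite{BJ} without any design-theoretic apparatus. Interleaving, inflation and hole filling all reduce to the identity (\ref{col}). The two most elaborate families come from repeated use of Lemma~\ref{step}, followed in row 6 by one interleaving. This is why the factor $t$ there needs no arithmetic restriction. The only finite check is the pattern of length $15$, which is used solely for the case left uncovered by the original construction. We have not determined whether row 3 extends to multiples of $25$, which \cite{BJ} also excludes.

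\end{document}
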